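\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linktocpage]{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{theo}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{egg}[lem]{Example}
\newtheorem{rmk}[lem]{Remark}
\newtheorem{defn}[lem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Td}{Td}

\begin{document}

\title{Cohomology rings and Chern classes of toric Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a toric Fano manifold is determined by its integral cohomology ring together with its first two Chern classes: every graded ring isomorphism preserving $c_1$ and $c_2$ is induced by a toric isomorphism. Borisov and McDuff showed that these data leave finitely many possibilities, and Cho obtained uniqueness from the total Chern class. As a consequence, the $c_1$-cohomological rigidity conjecture of Cho--Lee--Masuda--Park is reduced, in every dimension, to the invariance of the single class $c_2$. For toric Fano manifolds whose extremal rays are sufficiently long, we prove that conjecture with no hypothesis on $c_2$.
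\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth projective complex toric variety, and let $D_1,\dots,D_m\in H^2(X;\Z)$ be the classes of its invariant prime divisors. These classes generate the cohomology ring of $X$, and the fan can be read off from their linear relations and their vanishing products. The abstract ring, however, does not remember which of its elements are the $D_i$. Masuda and Suh asked whether it still determines the underlying manifold \cite{MS08}. Fu--Gong--Ivanov--Li recently showed that it need not even determine the homotopy type \cite{FGIL}.

Much more rigidity is expected when $X$ is Fano. The \emph{$c_1$-cohomological rigidity conjecture} of Cho--Lee--Masuda--Park \cite[Conjecture 1.4]{CLMP1} predicts that two toric Fano manifolds are isomorphic as varieties if some isomorphism of their integral cohomology rings preserves $c_1$. It is known for Fano Bott manifolds \cite{CLMP1} and in Picard number two \cite{CLMP2}. Higashitani--Kurimoto--Masuda verified it for $n$-folds with $n\le 4$ or with Picard number at least $2n-2$ \cite{HKM}.

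Two results apply to all toric Fano manifolds, and both use more than $c_1$. Borisov and McDuff proved that the cohomology ring, a symplectic class, $c_1$ and $c_2$ leave only finitely many possibilities for the $D_i$ \cite[Section 3.1]{McD}. In a very recent preprint, Cho proved that for a toric Fano manifold there is only one possibility once \emph{all} Chern classes are given \cite[Theorem B]{Cho}. He used this to answer McDuff's question on the uniqueness of monotone toric structures. His proof counts sections of line bundles by Riemann--Roch, and so it needs the whole Todd class. This leaves open whether the data of Borisov and McDuff, or indeed any bounded number of Chern classes, determine a toric Fano manifold.

Our main result settles this problem.

\begin{theo}[Theorem \ref{theo:main}]\label{theo:intro1}
Let $X$ and $X'$ be toric Fano manifolds, and let $\Phi\colon H^*(X;\Z)\to H^*(X';\Z)$ be an isomorphism of graded rings with
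\[\Phi(c_1(X))=c_1(X')\qquad\text{and}\qquad \Phi(c_2(X))=c_2(X').\]
Then $\Phi=f^*$ for a toric isomorphism $f\colon X'\to X$.
\end{theo}

In particular, the ring and the classes $c_1,c_2$ determine all of the higher Chern classes. We stress that Theorem \ref{theo:intro1} falls one class short of the $c_1$-cohomological rigidity conjecture, which we do not prove in general; see Remark \ref{rmk:open}. Our second result removes the hypothesis on $c_2$ for a class of manifolds with no bound on the dimension or the Picard number. The \emph{length} of an extremal ray is the least anticanonical degree of a rational curve in it. Call the ray \emph{long} if its length exceeds $\frac23(r+1)$, where $r$ is the dimension of the nontrivial fibres of its contraction.

\begin{theo}[Theorem \ref{theo:long}]\label{theo:intro2}
Let $X$ and $X'$ be toric Fano manifolds all of whose extremal rays are long. Every graded isomorphism of their integral cohomology rings that preserves $c_1$ is induced by a toric isomorphism.
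\end{theo}

We prove Theorem \ref{theo:intro1} by recovering the $D_i$ first modulo $2$ and then exactly. Both steps rest on Proposition \ref{prop:degree}, which says that every relation in the cohomology ring has large degree in the direction of one of finitely many explicit curve classes. For the first step, we compare the cohomology ring with the $K$-ring to obtain congruences between the Hamming weights of two binary codes. The Fano condition turns these congruences into equalities. For the second step, we show that a discrepancy between the products $\prod D_i$ and $\prod D_i'$ can only appear modulo a high power of $2$. An estimate for real-rooted polynomials then rules it out.

Several ingredients come from earlier work. Lemma \ref{lem:q} and its proof are Cho's. The congruences of Lemma \ref{lem:K} follow the classical arguments of Atiyah--Hirzebruch \cite{AH} and Adams \cite{Ad}. The use of hard Lefschetz to detect extremal rays goes back to Wi\'sniewski \cite{Wi}, and the recovery of a binary code from its weights to MacWilliams \cite{Mac}. The annihilators in Section \ref{section:integral} are modelled on the colon ideals in Fedder's criterion \cite{Fe}. Proposition \ref{prop:degree} may be viewed as a polynomial analogue of the strong exceptional collections of Borisov--Hua \cite{BH}.

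We proceed in the following order. Section \ref{section:recollection} reviews toric Fano manifolds. Section \ref{section:curves} relates curve classes to the cohomology ring. Section \ref{section:mod2} recovers the divisor classes modulo $2$, and Section \ref{section:integral} contains the proofs of Theorems \ref{theo:intro1} and \ref{theo:intro2}.

\section{Recollection of toric Fano manifolds and primitive relations}\label{section:recollection}

We fix notation for cohomology rings in Section \ref{subsection:rings} and for curve classes in Section \ref{subsection:relations}. Section \ref{subsection:K} collects what we need about $K$-rings. Our general reference is \cite{CLS}.

\subsection{Fans and cohomology rings}\label{subsection:rings}

Let $X$ be a toric Fano manifold of dimension $n\ge1$, with primitive ray generators $v_1,\dots,v_m$ in a lattice $N$. A subset of $[m]=\{1,\dots,m\}$ is a \textbf{face} if the corresponding rays span a cone of the fan, and a \textbf{non-face} otherwise. A \textbf{primitive collection} is a minimal non-face.

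Write $H^k=H^{2k}(X;\Z)$, $H=\bigoplus_k H^k$, and $A=H_2(X;\Z)=\operatorname{Hom}(H^1,\Z)$. There is an exact sequence
\begin{equation}\label{eq:gale}
0\to A\to \Z^m\to N\to 0,\qquad C\mapsto (D_i\cdot C)_i,\quad e_i\mapsto v_i,
\end{equation}
so a curve class is the same as an integral relation among the $v_i$. We regard $S=\Sym(H^1)$ as a ring of polynomials on $A$, and put $D_\sigma=\prod_{i\in\sigma}D_i\in S$ for $\sigma\subseteq[m]$. By the Danilov--Jurkiewicz theorem \cite[Theorem 12.4.4]{CLS}, the ring $H$ is torsion-free and
\[H=S/I,\qquad I=\langle D_P: P\text{ a primitive collection}\rangle .\]
The total Chern class is $\prod_i(1+D_i)$.

If $Y$ is a face, then $D_Y$ divides the class of a point. Hence $D_Y$ is nonzero in $H$ modulo every prime. It is the class of an orbit closure, so $\int D_Yc_1^{n-|Y|}>0$. In particular, the effective class $\eta\in A$ dual to $c_1^{n-1}$ satisfies $D_i\cdot\eta>0$ for all $i$. The Danilov--Jurkiewicz theorem for the orbit closure, together with Poincar\'e duality, gives
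\begin{equation}\label{eq:link}
H/\Ann(D_Y)=S/\langle D_\tau:\ \tau\cap Y=\emptyset,\ \tau\cup Y\text{ a non-face}\rangle .
\end{equation}
This ring has top degree $n-|Y|$, and has rank one in that degree.

\subsection{Reduced relations and contractible classes}\label{subsection:relations}

For $C\in A$, let $C^+$ and $C^-$ be the sets of $i$ with $D_i\cdot C>0$ and $D_i\cdot C<0$, respectively. Put $\supp(C)=C^+\cup C^-$ and $\deg C=c_1\cdot C=\sum_iD_i\cdot C$. We call $C$ \textbf{effective} if it lies in the Mori cone.

\begin{lem}\label{lem:effective}
If $C\ne0$ and $C^-$ is a face, then $C$ is effective and $\deg C>0$. If $\deg C>0$, then $C^+$ is a non-face.
\end{lem}
\begin{proof}
Choose a maximal face $\sigma\supseteq C^-$. Every ample class is a combination of the $D_i$, $i\notin\sigma$, with positive coefficients. These $D_i$ are nonnegative on $C$ and do not all vanish on it. This proves the first claim. The second follows by applying the first to $-C$.
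\end{proof}

\begin{defn}
A \textbf{reduced relation} is a nonzero $C\in A$ such that $C^-$ is a face and $D_i\cdot C\le1$ for all $i$. We write $\cC$ for the set of reduced relations.
\end{defn}

For $C\in\cC$ we use the notation $T=C^+$, $Y=C^-$, $t=|T|$, $s=|Y|$, and $a_i=-D_i\cdot C$ for $i\in Y$. Thus $C$ is the relation $\sum_{i\in T}v_i=\sum_{i\in Y}a_iv_i$, and
\begin{equation}\label{eq:majority}
t=\deg C+\sum_{i\in Y}a_i>s,\qquad |\supp(C)|=t+s<2t.
\end{equation}
Given any non-face $U$, write $\sum_{i\in U}v_i$ as a nonnegative combination of the generators of a cone containing it. The resulting relation $C_U$ is reduced, and $C_U^+\subseteq U$. Every $C\in\cC$ equals $C_{C^+}$, so $\cC$ is finite. If $P$ is a primitive collection, then $C_P^+=P$ by Lemma \ref{lem:effective}, and $C_P$ is Batyrev's \textbf{primitive relation} \cite{Ba}.

\begin{defn}
A primitive relation $C_P$, with $Y=C_P^-$, is \textbf{contractible} if the following holds. Whenever $\tau$ is disjoint from $P\cup Y$ and $\tau\cup Y$ is a face, the set $\tau\cup Y\cup(P\setminus\{i\})$ is a face for every $i\in P$.
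\end{defn}

If $C_P$ is contractible, then $P$ is the only primitive collection in its support.

\begin{theo}[Reid \cite{Re}; Casagrande {\cite[Theorems 2.2 and 4.1]{Cas}}]\label{theo:contractible}
The primitive generator of an extremal ray of the Mori cone is contractible, and the nontrivial fibres of its contraction are projective spaces of dimension $t-1$. Every effective class in $A$ is a sum of contractible classes.
\end{theo}

In particular, every effective class of degree one is contractible.

\begin{egg}\label{egg:F1}
The blow-up of $\mathbb P^2$ at a point has rays $(1,0)$, $(0,1)$, $(-1,1)$, $(0,-1)$. Its reduced relations are
\[v_1+v_3=v_2,\qquad v_2+v_4=0,\qquad v_1+v_3+v_4=0,\]
and the first two are contractible. Here $H=\Z[h,e]/\langle he,(h-e)^2\rangle$, and the $D_i$ are $h-e,\ e,\ h-e,\ h$. The automorphism $e\mapsto-e$ of $H$ fixes the $D_i$ modulo $2$, but it does not permute them.
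\end{egg}

\subsection{$K$-rings}\label{subsection:K}

The Grothendieck ring of $X$ has the presentation
\begin{equation}\label{eq:K}
K=\Z[e^{D}:D\in H^1]\Big/\Big\langle\prod_{i\in P}(1-e^{-D_i}):P\text{ a primitive collection}\Big\rangle,
\end{equation}
where the numerator is the group ring of $H^1$ \cite{SU,VV}. The Chow ring of $X$ equals $H$ and is torsion-free, so it is the graded ring of $K$ for the filtration by codimension of support \cite[Chapter 15]{Fu}. This has three consequences.
\begin{enumerate}
\item The Chern character identifies $K$ with the subring of $H\otimes\Q$ generated by the classes $e^D$.
\item The lowest nonzero homogeneous component of an element of $K$ lies in $H$.
\item The pairing $(x,y)\mapsto\int xy\Td(X)$ on $K$ is unimodular, because it is block triangular with the intersection pairings on the diagonal.
\end{enumerate}

\section{Curve classes and the cohomology ring}\label{section:curves}

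In Section \ref{subsection:degree} we bound the degrees of elements of $I$ along reduced relations. In Section \ref{subsection:intrinsic} we determine what the ring $H$ remembers about a contractible class.

\subsection{Directional degrees}\label{subsection:degree}

\begin{defn}
Let $C\in A$, and let $g$ be an element of $S$ or of a scalar extension of $S$. The \textbf{degree of $g$ along $C$}, written $\deg_Cg$, is the degree in $z$ of the image of $g$ under the substitution $D\mapsto D+(D\cdot C)z$.
\end{defn}

Let $C\in\cC$ and put $\xi=D_i$ for some $i\in C^+$. Then $S=\Sym(C^\perp)[\xi]$, and $\deg_C$ is the degree in $\xi$. The polynomial $D_{C^+}$ is monic of degree $t$ in $\xi$.

\begin{prop}\label{prop:degree}
Let $k\ge1$, and let $g$ be a nonzero element of the ideal of $S\otimes\F_2$ generated by the $D_P^k$, for $P$ a primitive collection. Then $\deg_Cg\ge k\,|C^+|$ for some $C\in\cC$.
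\end{prop}
\begin{proof}
Order $\cC$ by anticanonical degree, breaking ties arbitrarily. Let $J_{\ge C}$ and $J_{>C}$ be the ideals generated by the $D_{E^+}^k$ for $E\ge C$ and $E>C$, respectively. Let $C$ be the last element of $\cC$ with $g\in J_{\ge C}$. Then
\[g=hD_T^k+g_1,\qquad g_1\in J_{>C},\qquad hD_T^k\notin J_{>C}.\]
Put $F=[m]\setminus\supp(C)$. Let $\mathfrak b$ be the ideal generated by the $D_\tau^k$, where $\tau\subseteq F$ and $\tau\cup Y$ is a non-face.

First, we claim that $J_{>C}\subseteq\mathfrak b$. Let $E>C$ and $\tau=E^+\cap F$. Since $D_i\cdot E\le1=D_i\cdot C$ for $i\in T$, we have $(C-E)^-\subseteq\tau\cup Y$. If $\tau\cup Y$ were a face, Lemma \ref{lem:effective} would give $\deg E<\deg C$. So it is a non-face, and $D_{E^+}^k\in\mathfrak b$.

Next, we claim that $\mathfrak bD_T^k\subseteq J_{>C}$. Let $D_\tau^k$ be a generator of $\mathfrak b$, and let $E=C_{T\cup\tau}$. The relation $E-C$ rewrites $\sum_{i\in\tau}v_i+\sum_{i\in Y}a_iv_i$ as a nonnegative combination supported on a face. It is nonzero because $\tau\cup Y$ is a non-face. Hence $\deg E>\deg C$ by Lemma \ref{lem:effective}. As $E^+\subseteq T\cup\tau$, the claim follows.

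Therefore $g\equiv hD_T^k$ modulo $\mathfrak b$, and $h\notin\mathfrak b$. The generators of $\mathfrak b$ do not involve $\xi$, so the quotient by $\mathfrak b$ is a polynomial ring in $\xi$ over some ring. There $g$ is a nonzero multiple of a monic polynomial of degree $kt$, and so $\deg_Cg\ge kt$.
\end{proof}

\subsection{Invariants of contractible classes}\label{subsection:intrinsic}

For $0\neq C\in A$, let $\mu(C)$ be the least degree of a homogeneous element of $I$ that does not vanish at $C$. This number depends only on the ring $H$, and it is the least size of a non-face contained in $\supp(C)$. If $C$ is contractible, then $\mu(C)=t$. An element of $H$ of degree less than $\mu(C)$ has a well-defined value at $C$.

For a contractible class $C$, let $\fa_C\subseteq\Sym(C^\perp)$ be the ideal generated by the $D_\tau$ such that $\tau$ is disjoint from $\supp(C)$ and $\tau\cup Y$ is a non-face.

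\begin{lem}\label{lem:contractible}
Let $C$ be contractible.
\begin{enumerate}
\item An element $f\in\Sym(C^\perp)$ satisfies $fD_Y=0$ in $H$ if and only if $f\in\fa_C$. This holds for every homogeneous $f$ of degree greater than $n-s-t+1$.
\item Let $W\subseteq H\otimes\Q$ be the image of the polynomials $g$ with $\deg_Cg\le t-2$. Then $n-s$ is the top degree of $(H\otimes\Q)/W$, and $D_Y$ spans the orthogonal complement of $W^{n-s}$ in $H^s\otimes\Q$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $B=\Sym(C^\perp)/\fa_C$. By contractibility and \eqref{eq:link}, we have $H/\Ann(D_Y)=B[\xi]/\langle D_T\rangle$, which is free over $B$ on $1,\xi,\dots,\xi^{t-1}$. So $B$ has top degree $n-s-t+1$, and has rank one in that degree. This proves (1).

Since $D_T=0$ in $H$, the $\Sym(C^\perp)\otimes\Q$-module $(H\otimes\Q)/W$ is generated by $\xi^{t-1}$. For a generator $D_\tau$ of $\fa_C$, the equation $\xi^{t-1-s}D_YD_\tau=0$ shows that $\xi^{t-1}D_\tau\in W$. Thus $(H\otimes\Q)/W$ vanishes above degree $n-s$, and has dimension at most one in that degree. By (1), the nonzero class $D_Y$ annihilates $W^{n-s}$. Now (2) follows from Poincar\'e duality.
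\end{proof}

For the rest of the paper, $X'$ is a second toric Fano manifold, and we identify its cohomology ring with $H$ by a graded isomorphism preserving $c_1$. Then $X$ and $X'$ share $n$, $m$, $A$, $S$, $I$ and $\mu$. They also share $\int$ and $\eta$, because $\int c_1^n>0$ on both. Objects defined by the fan of $X'$ carry a prime. When a class $C$ is understood, we abbreviate
\[d_i=D_i\cdot C,\qquad d_i'=D_i'\cdot C .\]

\begin{prop}\label{prop:compare}
Let $C$ be contractible on $X$.
\begin{enumerate}
\item If $s\le t-2$, then $C$ is effective on $X'$.
\item If $C$ is also contractible on $X'$, then $t=t'$, $s=s'$, and $D_Y=D'_{Y'}$ in $H$.
\end{enumerate}
\end{prop}
\begin{proof}
Suppose that $s\le t-2$ and that $C$ is not effective on $X'$. As $c_1\cdot C>0$, some ample class $\omega$ on $X'$ vanishes on $C$. Since $n-2s>n-s-t+1\ge0$, Lemma \ref{lem:contractible}(1) gives $\omega^{n-2s}D_Y=0$. This contradicts the hard Lefschetz theorem on $X'$.

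In (2) we have $t=\mu(C)=t'$, so the subspace $W$ is the same for both varieties. By Lemma \ref{lem:contractible}(2), we get $s=s'$, and the classes $D_Y$ and $D'_{Y'}$ are proportional. Both are indivisible and pair positively with $c_1^{n-s}$, so they are equal.
\end{proof}

\section{The divisor classes modulo two}\label{section:mod2}

Section \ref{subsection:congruences} derives two congruences from the $K$-ring. They say little about relations with few terms, which we treat in Section \ref{subsection:short}. We combine the two in Section \ref{subsection:weights} to prove Theorem \ref{theo:mod2}, the goal of this section.

\subsection{Congruences from the $K$-ring}\label{subsection:congruences}

The \textbf{odd support} of $C\in A$ is the set of $i$ for which $d_i$ is odd. Its size is the \textbf{weight} $w(C)$. We define $w'(C)$ in the same way on $X'$.

\begin{lem}\label{lem:K}
The class $u=\Td(X')/\Td(X)$ is a unit of $K$. Moreover, if $p\ge3$ and every non-face in the odd support of $C\in A$ has at least $p$ elements, then
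\[w'(C)\equiv w(C)\pmod{2^{p-2}}.\]
\end{lem}
\begin{proof}
The $K$-rings of $X$ and $X'$ are the same subring of $H\otimes\Q$. The functional $x\mapsto\int x\Td(X')$ is integral on it, so $u\in K$ by unimodularity. By symmetry $u^{-1}\in K$.

Let $\psi$ be the ring endomorphism of $H\otimes\Q$ that multiplies $H^k$ by $3^k$. It sends $e^D$ to $e^{3D}$. From $\Td(X)=\prod_iD_i/(1-e^{-D_i})$ we obtain the identity
\[\psi(u)\prod_{i=1}^m\bigl(1+e^{-D_i'}+e^{-2D_i'}\bigr)=u\prod_{i=1}^m\bigl(1+e^{-D_i}+e^{-2D_i}\bigr)\]
in $K$. By \eqref{eq:K}, the rule $e^D\mapsto(-1)^{D\cdot C}$ defines a ring homomorphism $K\to\Z/2^p$, and this homomorphism is invariant under $\psi$. Applying it gives $3^{m-w'(C)}\equiv3^{m-w(C)}$ modulo $2^p$. The order of $3$ modulo $2^p$ is $2^{p-2}$.
\end{proof}

\subsection{Short relations}\label{subsection:short}

\emph{For the remainder of Section \ref{section:mod2}, we assume also that $c_2(X)=c_2(X')$.} We include Cho's short proof of the next lemma.

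\begin{lem}[{\cite[Corollary 3.6]{Cho}}]\label{lem:q}
We have $\sum_iD_i^2=\sum_i(D_i')^2$ in $S$. Consequently, for every $C\in A$,
\begin{equation}\label{eq:moments}
\sum_id_i=\sum_id_i',\qquad \sum_id_i^2=\sum_i(d_i')^2,\qquad \sum_id_iD_i=\sum_id_i'D_i'.
\end{equation}
\end{lem}
\begin{proof}
Call the two quadrics $q$ and $q'$. Both represent $c_1^2-2c_2$, so $q'-q=\sum_P\lambda_PD_P$, summed over the primitive collections of size two. For such a $P$, the nonzero entries of $C_P$ are $(1,1)$ or $(1,1,-1)$. In the second case $C_P$ has degree one and is contractible. In both cases $P$ is the only primitive collection in $\supp(C_P)$, so
\begin{equation}\label{eq:dual}
D_Q(C_P)=\delta_{PQ}\qquad\text{when }|P|=|Q|=2 .
\end{equation}
Thus $\lambda_P=q'(C_P)-q(C_P)$. The integer $q'(C_P)$ is at least $\deg C_P$ and has the same parity. It is not $1$, since a relation cannot have just one term. Hence $\lambda_P\ge0$. It follows that $q'(\eta)\ge q(\eta)$, with equality only if $q'=q$. The reverse inequality holds by symmetry.
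\end{proof}

\begin{lem}\label{lem:mori}
The Mori cones of $X$ and $X'$ coincide. In particular, generators of extremal rays and effective classes of degree one are contractible on both varieties.
\end{lem}
\begin{proof}
By symmetry, it suffices to show that a contractible class $C$ of $X$ is effective on $X'$. By Proposition \ref{prop:compare}(1), we may assume $s=t-1$. Then every $a_i$ is $1$, and \eqref{eq:moments} gives $|\supp'(C)|\le2t-1$. The set of $i$ with $d_i'>0$ is a non-face of $X'$, so it has at least $\mu(C)=t$ elements. The set of $i$ with $d_i'<0$ therefore has fewer than $\mu(C)$ elements, and is a face. Now apply Lemma \ref{lem:effective}.
\end{proof}

\begin{lem}\label{lem:two}
If $C\in\cC$ and $t=2$, then the multisets $\{D_i:d_i\ne0\}$ and $\{D_i':d_i'\ne0\}$ are equal.
\end{lem}
\begin{proof}
By \eqref{eq:moments}, the nonzero entries of $C$ are the same on $X'$ as on $X$, namely $(1,1)$ or $(1,1,-1)$. By symmetry, $X$ and $X'$ therefore have the same reduced relations with $t=2$. By \eqref{eq:dual}, their quadratic generators of $I$ form the basis dual to these classes. Hence $D_T=D'_{T'}$ in $S$. The linear factors agree, because all of them take the value $1$ on $C$. The third class, if there is one, is determined by the last identity in \eqref{eq:moments}.
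\end{proof}

One type of short relation needs a separate argument.

\begin{lem}\label{lem:exception}
Suppose that the nonzero entries of $C\in\cC$ are $(1,1,1,1,-2)$. Then the nonzero $|d_i'|$ are $1,1,1,1,2$.
\end{lem}
\begin{proof}
We have $\sum(d_i')^2=8$ and $\sum d_i'=2$, and the $d_i'$ are not all even. If the lemma fails, the nonzero $d_i'$ are therefore five $1$'s and three $-1$'s. Since $\mu(C)\le4$, the class $C$ is then not contractible on $X'$. By Theorem \ref{theo:contractible} and Lemma \ref{lem:mori}, we can write $C=C_1+C_2$, where $C_1$ and $C_2$ have degree one and are contractible on both varieties. Denote their positive and negative parts by $T_k,Y_k$ on $X$ and by $T_k',Y_k'$ on $X'$. Proposition \ref{prop:compare}(2) applies to each $C_k$.

Let $y$ be the index with $d_y=-2$. Each $i\in Y_1\setminus\{y\}$ has $d_i\ge0$, which forces $D_i\cdot C_1=-1$ and $D_i\cdot C_2=1$. The same holds with $1$ and $2$ exchanged. Up to this exchange, there are three possibilities for $(D_y\cdot C_1,D_y\cdot C_2)$.

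\emph{Case $(-1,-1)$.} We may assume $|T_1|\le|T_2|$, so that $|Y_1|<\mu(C_2)$. Then $D'_{Y_1'}(C_2)=D_{Y_1}(C_2)=-1$. So some $D_j'$ is negative on both $C_1$ and $C_2$, contradicting $d_j'\ge-1$.

\emph{Case $(-3,1)$.} Here $D'_{Y_1'}(C_1)=D_{Y_1}(C_1)=\pm3$. So $D_j'\cdot C_1=-3$ for some $j$, again contradicting $d_j'\ge-1$.

\emph{Case $(-2,0)$.} Here $Y_2\subsetneq T_1$, so $D'_{Y_2'}(C_1)=D_{Y_2}(C_1)=1$. No $D_j'$ is negative on both classes, and hence $Y_2'\subsetneq T_1'$. Put $\tau=T_2\setminus Y_1$ and $\tau'=T_2'\setminus Y_1'$. As $d_i\le1$ for all $i$, the sets $T_1$ and $T_2$ are disjoint, and $C^+=(T_1\setminus Y_2)\sqcup\tau$. The same holds on $X'$. Counting positive entries gives $|\tau'|=|\tau|+1$.

The polynomial $D_\tau$ lies in $\Sym(C_1^\perp)$, annihilates $D_{Y_1}=D'_{Y_1'}$ in $H$, and takes the value $1$ at $C_2$. By Lemma \ref{lem:contractible}(1) on $X'$, some generator $D'_\sigma$ of $\fa'_{C_1}$ with $|\sigma|\le|\tau|$ is nonzero at $C_2$. Then $\sigma\subseteq\supp'(C_2)\setminus\supp'(C_1)=\tau'$, and we can choose $j\in\tau'\setminus\sigma$. Contractibility of $C_1$ shows that $Y_1'\cup Y_2'$ is a face. Contractibility of $C_2$ then shows that
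\[(Y_1'\setminus T_2')\cup Y_2'\cup(T_2'\setminus\{j\})\]
is a face. It contains the non-face $Y_1'\cup\sigma$, which is a contradiction.
\end{proof}

\begin{prop}\label{prop:quartic}
The polynomial $\Gamma=\sum_i(D_i')^4-\sum_iD_i^4$ is divisible by $64$ in $S$. In particular, $w'(C)\equiv w(C)\pmod{16}$ for every $C\in A$.
\end{prop}
\begin{proof}
We first show that $\deg_C\Gamma<t$ for every $C\in\cC$. This is clear for $t\ge5$, and it follows from Lemma \ref{lem:two} for $t=2$. What remains is to prove
\begin{equation}\label{eq:needed}
\sum d_i^4=\sum(d_i')^4\quad\text{for }t=3,4,\qquad\quad\sum d_i^3D_i=\sum(d_i')^3D_i'\quad\text{for }t=3 .
\end{equation}
Both identities follow from \eqref{eq:moments} when all $d_i$ and $d_i'$ lie in $\{0,\pm1\}$.

Suppose that $\deg C=1$. Then $C$ is contractible on both varieties, with the same $t$ and $s$. Since $\sum a_i=t-1\le3$, the multisets $\{d_i\}$ and $\{d_i'\}$ agree. If $t=3$ and some $a_y$ is not $1$, then $Y=\{y\}$ and $\sum d_i^3D_i=\sum d_iD_i-6D_y$. In that case \eqref{eq:needed} follows from $D_Y=D'_{Y'}$.

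Suppose that $\deg C\ge2$, so that $\sum a_i\le t-2\le2$. If some $a_i$ is $2$, then $t=4$ and Lemma \ref{lem:exception} applies. Otherwise, \eqref{eq:moments} gives
\[\sum d_i'(d_i'-1)=2s\le4,\qquad\sum d_i'(d_i'+1)=2t\le8 .\]
The first inequality shows that every $d_i'\ge-1$. If some $d_j'\ge2$, the second shows that at most two of the $d_i'$ are positive. Then $j$ lies in a primitive collection of $X'$ of size two. By Lemma \ref{lem:two} with $X$ and $X'$ exchanged, $D_j'$ is one of the $D_i$, contradicting $d_i\le1$. So all $d_i'$ lie in $\{0,\pm1\}$, and \eqref{eq:needed} is proved.

Since $\log\frac{x}{1-e^{-x}}=\frac x2-\frac{x^2}{24}+\frac{x^4}{2880}-\cdots$, we have $u=1+\Gamma/2880$ up to terms of higher degree. As $u-1\in K$, the image of $\Gamma$ in $H$ is divisible by $2880=64\cdot45$. Suppose that $\Gamma=2^k\Gamma_1$ with $k<6$ and $\Gamma_1\notin2S$. Because $H$ is torsion-free, the reduction of $\Gamma_1$ modulo $2$ is a nonzero element of the ideal generated by the $D_P$. This contradicts Proposition \ref{prop:degree}.

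The last assertion holds because $d^4$ is $1$ or $0$ modulo $16$ according as $d$ is odd or even.
\end{proof}

\subsection{Comparison of weights}\label{subsection:weights}

\begin{theo}\label{theo:mod2}
After renumbering, $D_i'\equiv D_i\pmod 2$ for all $i$.
\end{theo}
\begin{proof}
We show that $w'(E)\le w(E)$ for all $E\in A$, by induction on $w(E)$. If $w(E)=0$, then $E\in2A$ and $w'(E)=0$. Otherwise, the $v_i$ in the odd support of $E$ are linearly dependent modulo $2$, so the odd support is a non-face. Let $P$ be a non-face of least size inside it, and put $C=C_P$ and $t=|P|$. By Lemma \ref{lem:K} and Proposition \ref{prop:quartic}, the difference $w'(E)-w(E)$ is divisible by
\[\kappa=\max(16,2^{t-2}).\]
It is therefore enough to show that this difference is less than $\kappa$.

Let $s_1$ be the number of odd coefficients $a_i$ of $C$. Then $w(E-C)\le w(E)-t+s_1<w(E)$. The inductive hypothesis and the triangle inequality $w'(E)\le w'(E-C)+w'(C)$ give
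\[w'(E)-w(E)\le\beta:=w'(C)-t+s_1 .\]
If $\deg C=1$, then $w'(C)\le t+s$ by Lemma \ref{lem:mori} and Proposition \ref{prop:compare}(2), so $\beta\le2t-2<\kappa$. If $\deg C\ge2$, then $\sum a_i\le t-2$ and $w'(C)\le\sum(d_i')^2=t+\sum a_i^2$. Hence
\[\beta\le\sum a_i^2+s_1\le(t-2)^2+1,\]
which is less than $\kappa$ unless $t=6$. For $t=6$, the inequality $\beta\ge16$ would force $Y$ to be a single index with coefficient $4$, and the nonzero $d_i'$ to be $22$ entries equal to $\pm1$. Then $\Gamma(C)=22-262=-240$, contrary to Proposition \ref{prop:quartic}. This completes the induction.

Every $D_i$ and $D_i'$ is nonzero modulo $2$, so $w$ and $w'$ both have average $m/2$ on $A/2A$. It follows that $w'=w$. Equivalently, $\sum_i(-1)^{D_i\cdot E}=\sum_i(-1)^{D_i'\cdot E}$ for all $E$. The theorem follows from the linear independence of the characters of $A/2A$.
\end{proof}

\section{The divisor classes over the integers}\label{section:integral}

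We now compare the polynomials
\[\Pi=D_1\cdots D_m\qquad\text{and}\qquad\Pi'=D_1'\cdots D_m' .\]
Section \ref{subsection:double} shows that they are $2$-adically close, and Section \ref{subsection:real} gives the estimate that turns closeness into equality. We prove Theorem \ref{theo:intro1} in Section \ref{subsection:iso} and Theorem \ref{theo:intro2} in Section \ref{subsection:c1}. Only Section \ref{subsection:iso} uses the hypothesis on $c_2$.

\subsection{The doubled ring}\label{subsection:double}

\begin{lem}\label{lem:double}
Let $\widetilde D_1,\dots,\widetilde D_m\in H^1$ satisfy $\widetilde D_i\equiv D_i\pmod2$, and set
\[\widetilde H=(S\otimes\Z_{(2)})/\langle D_P\widetilde D_P:P\text{ a primitive collection}\rangle .\]
Then $\widetilde H$ is a free $\Z_{(2)}$-module, and both $\widetilde H\otimes\Q$ and $\widetilde H\otimes\F_2$ satisfy Poincar\'e duality with top degree $m+n$. The image of $\Pi$ in $\widetilde H\otimes\F_2$ is nonzero.
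\end{lem}
\begin{proof}
Consider the simplicial complex on $[m]\sqcup[m]$ whose minimal non-faces are the sets $P\sqcup P$. It is an iterated simplicial wedge of the complex of faces, and so it is a sphere of dimension $m+n-1$ \cite{BBCG}. Its Stanley--Reisner ring is Gorenstein over every field \cite[Chapter II]{St}.

The ring $\widetilde H$ is the quotient of that Stanley--Reisner ring by $2m-\operatorname{rank}H^1=m+n$ linear forms. Its reduction $(S\otimes\F_2)/\langle D_P^2\rangle$ is finite-dimensional, and hence so is $\widetilde H\otimes\Q$. The linear forms are thus a system of parameters over both $\F_2$ and $\Q$. Both quotients therefore satisfy Poincar\'e duality with top degree $m+n$, and their Hilbert functions equal the $h$-vector of the sphere. In particular, $\widetilde H$ is free.

Finally, $\deg_C\Pi<2t$ for every $C\in\cC$ by \eqref{eq:majority}. The last claim follows from Proposition \ref{prop:degree} with $k=2$.
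\end{proof}

\begin{prop}\label{prop:lift}
Suppose that $D_i'\equiv D_i\pmod2$ for all $i$, and that the identification of the cohomology rings is not induced by a toric isomorphism. Then there exist $C\in\cC$ and a unit $c\in\Z_{(2)}$ such that
\[|\supp'(C)|\ge2t\qquad\text{and}\qquad\Pi'\equiv c\,\Pi\pmod{2^{2t-w(C)}} .\]
\end{prop}
\begin{proof}
A set $\sigma$ is a face exactly when $D_\sigma\ne0$ in $H\otimes\F_2$. Hence $X$ and $X'$ have the same primitive collections. Take $\widetilde D_i=D_i'$ in Lemma \ref{lem:double}. In $\widetilde H$, the element $\Pi'$ annihilates every $D_P$, and $\Pi$ annihilates every $D_P'$. Each of these two families generates $I$, so both $\Pi$ and $\Pi'$ annihilate $I$. By duality, the annihilator of $I$ in degree $m$ has rank at most $\operatorname{rank}H^n=1$. Both elements are nonzero modulo $2$, so $\Pi'=c\,\Pi$ in $\widetilde H$ for a unit $c$.

Let $G=\Pi'-c\,\Pi\in S\otimes\Z_{(2)}$, and suppose that $G=0$. The classes $D_i$ and $D_i'$ are indivisible and positive on $\eta$, so unique factorization gives $D_i'=D_i$ after renumbering. The sequence \eqref{eq:gale} then identifies $N'$ with $N$ and $v_i'$ with $v_i$. The faces are the sets $\sigma$ with $D_\sigma\ne0$ in $H$, so the fans agree. The resulting toric isomorphism pulls $D_i$ back to $D_i'$, and hence induces the given identification. This was excluded, so $G\ne0$.

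Write $G=2^kG_1$ with $G_1$ nonzero modulo $2$. Since $\widetilde H$ is free, $G_1$ vanishes in $\widetilde H$. Its reduction modulo $2$ therefore lies in $\langle D_P^2\rangle$. By Proposition \ref{prop:degree}, there are $C\in\cC$ and $j\ge2t$ such that the coefficient of $z^j$ in
\[\prod_i(D_i'+d_i'z)-c\prod_i(D_i+d_iz)\]
is not divisible by $2^{k+1}$. By \eqref{eq:majority}, the second product does not contribute to this coefficient. So at least $j$ of the $d_i'$ are nonzero. Exactly $w(C)$ of them are odd, so the coefficient is divisible by $2^{j-w(C)}$. Hence $k\ge j-w(C)\ge2t-w(C)$.
\end{proof}

\subsection{Congruences between real-rooted polynomials}\label{subsection:real}

\begin{lem}\label{lem:real}
Let $\nu\ge2$. Let $b_1,\dots,b_r$ be positive even integers with $\sum b_i\le\nu-2$, and let $b_1',\dots,b_{r'}'$ be nonzero even integers with $\sum(b_i')^2\le\nu(\nu-2)$. If
\[\prod_i(1+b_iz)\equiv\prod_i(1+b_i'z)\pmod{2^\nu},\]
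then the two polynomials are equal.
\end{lem}
\begin{proof}
Let $e_l$ and $e_l'$ be the coefficients of $z^l$. Suppose that they differ for some $l$, and let $j$ be the first such index. We derive a contradiction by showing that $|e_j'-e_j|<2^\nu$.

If $j=1$, the difference is at most $\frac12\sum(b_i')^2+\sum b_i$. If $j=2$, it equals $\frac12|\sum(b_i')^2-\sum b_i^2|$. In both cases it is less than $\nu^2/2<2^\nu$.

Now let $j\ge3$ and $k=\min(j-3,r)$. Differentiate both polynomials $k$ times and divide by $k!\,e_k>0$. By Rolle's theorem, the results have the form $\prod(1+\beta_iz)$ with $\beta_i>0$ and $\prod(1+\beta_i'z)$ with $\beta_i'$ real. Their coefficients of $z^l$ are $\binom{k+l}{l}e_{k+l}/e_k$ and $\binom{k+l}{l}e'_{k+l}/e_k$, and these agree for $l\le2$. Thus
\[\sum(\beta_i')^2=\sum\beta_i^2\le\theta^2,\qquad\text{where }\theta=\sum\beta_i=(k+1)e_{k+1}/e_k .\]
If $k=r$, then $\theta=0$. Both original polynomials then have degree $r<j$, which is absurd. So $k=j-3<r$. By Newton's identities, the coefficients of $z^3$ differ by $\frac13|\sum(\beta_i')^3-\sum\beta_i^3|\le\frac23\theta^3$. Therefore
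\[|e_j'-e_j|\le\frac{2e_k\theta^3}{3\binom j3}=\frac{4e_{j-2}\,\theta^2}{j(j-1)} .\]

Write $\sum b_i=2h$, so that $h\ge1$ and $4^{h+1}\le2^\nu$. Since every $b_i\ge2$, we have $(l+1)e_{l+1}\le(2h-2l)e_l$. Hence $\theta\le2h$ and $e_l\le2^l\binom hl$, and we obtain
\[|e_j'-e_j|\le\frac{4h^2}{(h+1)(h+2)}\,M_h,\qquad\text{where }M_h=\max_l\,2^l\binom{h+2}{l}.\]
For $h=1,2,3$ we have $M_h=12,32,80$. The bound is then $8$, $128/3$, $144$, which is less than $4^{h+1}$ in each case. For $h\ge4$ we have $M_h<4^h$, because $M_4=240$ and $M_{h+1}\le3M_h$. So $|e_j'-e_j|<4^{h+1}\le2^\nu$ for every $h$.
\end{proof}

\subsection{The isomorphism}\label{subsection:iso}

\begin{theo}\label{theo:main}
A graded isomorphism between the integral cohomology rings of two toric Fano manifolds that preserves $c_1$ and $c_2$ is induced by a toric isomorphism.
\end{theo}
\begin{proof}
Suppose not. By Theorem \ref{theo:mod2} we may assume $D_i'\equiv D_i\pmod2$ for all $i$. Take $C$ and $c$ from Proposition \ref{prop:lift}, and put $\nu=2t-w(C)$. We will show that $|\supp'(C)|=|\supp(C)|$, which contradicts \eqref{eq:majority}. If $\deg C=1$, this follows from Lemma \ref{lem:mori} and Proposition \ref{prop:compare}(2). So assume $\deg C\ge2$.

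First, we split the congruence $\Pi'\equiv c\,\Pi\pmod{2^\nu}$. Partition $[m]$ into blocks according to the class of $D_i$ modulo $2$. We claim that for each block $\alpha$ there is a unit $c_\alpha$ with
\begin{equation}\label{eq:block}
D'_\alpha\equiv c_\alpha D_\alpha\pmod{2^\nu}.
\end{equation}
This holds modulo $2$. Suppose that $D'_\alpha=c_\alpha D_\alpha+2^lh_\alpha$ for all $\alpha$, where $1\le l<\nu$. Multiplying these equations shows that $\sum_\alpha h_\alpha\Pi/D_\alpha$ is a scalar multiple of $\Pi$ modulo $2$. The $D_\alpha$ are pairwise coprime modulo $2$, so $D_\alpha$ divides $h_\alpha$ modulo $2$. The two have the same degree, so we can adjust $c_\alpha$ to obtain the congruence modulo $2^{l+1}$. This proves \eqref{eq:block}.

Next, we find for each block $\alpha$ a class $E$ with $D_j\cdot E=D_j'\cdot E=1$ for all $j\in\alpha$. Pick $i\in\alpha$. As $D_i\cdot\eta>0$, the generator $E$ of some extremal ray has $i\in E^+$. It is contractible on both varieties by Lemma \ref{lem:mori}. Every $j\in\alpha$ lies in $\supp(E)$, by parity. If $j\in E^-$, then $(E^+\setminus\{i\})\cup\{j\}$ is a face whose monomial vanishes in $H\otimes\F_2$, which is impossible. So $\alpha\subseteq E^+$. On $X'$, the set $E^+$ is a primitive collection contained in $\supp'(E)$, so it is the positive part of $E$ there as well. Thus $E$ has the required property.

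Evaluating \eqref{eq:block} at $E+zC$ and comparing constant terms gives
\[\prod_{i\in\alpha}(1+d_i'z)\equiv\prod_{i\in\alpha}(1+d_iz)\pmod{2^\nu}.\]
Multiply these congruences over the blocks on which $d_i$ is even, and replace $z$ by $-z$. We obtain the congruence in Lemma \ref{lem:real}, where the $b_i$ are the even coefficients $a_i$, and the $b_i'$ are the nonzero even numbers $-d_i'$.

It remains to check the bounds in that lemma. Let $\tilde a_i$ be the largest even integer not exceeding $a_i$, and let $s_1$ be the number of odd $a_i$. Since $w(C)=t+s_1$, equation \eqref{eq:majority} gives $\nu=\deg C+\sum\tilde a_i$. Hence $\sum b_i\le\sum\tilde a_i\le\nu-2$. Exactly $w(C)$ of the $d_i'$ are odd, so \eqref{eq:moments} gives
\[\sum(b_i')^2\le\sum d_i^2-w(C)=\sum a_i^2-s_1\le\sum\tilde a_i(\tilde a_i+2)\le\nu(\nu-2).\]
By Lemma \ref{lem:real}, the class $C$ has as many nonzero even entries on $X'$ as on $X$. It also has as many odd entries. Thus $|\supp'(C)|=|\supp(C)|$, as required.
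\end{proof}

\subsection{On the $c_1$-cohomological rigidity conjecture}\label{subsection:c1}

By Theorem \ref{theo:contractible}, an extremal ray with primitive generator $C$ is long exactly when $\deg C>\frac23t$.

\begin{theo}\label{theo:long}
If all extremal rays of $X$ and $X'$ are long, then every graded isomorphism of their integral cohomology rings that preserves $c_1$ is induced by a toric isomorphism.
\end{theo}
\begin{proof}
The generator of a long ray has degree at least $2$, and so $s\le t-2$. By Proposition \ref{prop:compare}(1), the Mori cones of $X$ and $X'$ coincide. The generator $C$ of an extremal ray satisfies $\sum|d_i'|=2t'-\deg C<2\deg C$. By the triangle inequality, $\sum|d_i'|<2\deg C$ for every nonzero effective class. In particular,
\begin{equation}\label{eq:long}
|\supp'(C)|<2t\qquad\text{for all }C\in\cC .
\end{equation}

In $S\otimes\F_2$, the ideal $\langle D_P^2\rangle$ is generated by the squares of all elements of $I$. It is therefore the same for $X$ and $X'$, and both $\Pi$ and $\Pi'$ annihilate $I$ modulo this ideal. By Lemma \ref{lem:double} with $\widetilde D_i=D_i$, the annihilator in degree $m$ is spanned by $\Pi$. Hence $\Pi'-c\,\Pi\in\langle D_P^2\rangle$ for some $c\in\F_2$. By \eqref{eq:majority}, \eqref{eq:long} and Proposition \ref{prop:degree}, this polynomial is zero. Unique factorization gives $D_i'\equiv D_i\pmod2$ after renumbering. The theorem now follows from Proposition \ref{prop:lift} and \eqref{eq:long}.
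\end{proof}

\begin{rmk}\label{rmk:open}
For an arbitrary isomorphism preserving $c_1$, the class $u$ of Lemma \ref{lem:K} begins with $1+\frac1{12}(c_2(X')-c_2(X))$. So $c_2$ is always preserved modulo $12$. By Theorem \ref{theo:main}, the conjecture of Cho--Lee--Masuda--Park would follow if this congruence were always an equality. We do not know whether it is.
\end{rmk}

\begin{thebibliography}{CLMP2}

\bibitem[Ad]{Ad} J. F. Adams, \emph{On the groups $J(X)$, II}, Topology \textbf{3} (1965), 137--171.

\bibitem[AH]{AH} M. F. Atiyah and F. Hirzebruch, \emph{Riemann--Roch theorems for differentiable manifolds}, Bull. Amer. Math. Soc. \textbf{65} (1959), 276--281.

\bibitem[BBCG]{BBCG} A. Bahri, M. Bendersky, F. R. Cohen and S. Gitler, \emph{Operations on polyhedral products and a new topological construction of infinite families of toric manifolds}, Homology Homotopy Appl. \textbf{17} (2015), 137--160.

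\bibitem[Ba]{Ba} V. V. Batyrev, \emph{On the classification of smooth projective toric varieties}, Tohoku Math. J. \textbf{43} (1991), 569--585.

\bibitem[BH]{BH} L. Borisov and Z. Hua, \emph{On the conjecture of King for smooth toric Deligne--Mumford stacks}, Adv. Math. \textbf{221} (2009), 277--301.

\bibitem[Cas]{Cas} C. Casagrande, \emph{Contractible classes in toric varieties}, Math. Z. \textbf{243} (2003), 99--126.

\bibitem[Cho]{Cho} Y. Cho, \emph{Uniqueness of toric structures on monotone symplectic manifolds}, arXiv:2612.44084.

\bibitem[CLMP1]{CLMP1} Y. Cho, E. Lee, M. Masuda and S. Park, \emph{Unique toric structure on a Fano Bott manifold}, J. Symplectic Geom. \textbf{21} (2023).

\bibitem[CLMP2]{CLMP2} Y. Cho, E. Lee, M. Masuda and S. Park, \emph{$c_1$-cohomological rigidity for smooth toric Fano varieties of Picard number two}, preprint, 2023.

\bibitem[CLS]{CLS} D. Cox, J. Little and H. Schenck, \emph{Toric varieties}, Graduate Studies in Mathematics 124, American Mathematical Society, 2011.

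\bibitem[Fe]{Fe} R. Fedder, \emph{$F$-purity and rational singularity}, Trans. Amer. Math. Soc. \textbf{278} (1983), 461--480.

\bibitem[FGIL]{FGIL} X. Fu, T. Gong, S. O. Ivanov and Y. Li, \emph{Cohomological non-rigidity of toric manifolds}, arXiv:2609.39707.

\bibitem[Fu]{Fu} W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[HKM]{HKM} A. Higashitani, K. Kurimoto and M. Masuda, \emph{Cohomological rigidity for toric Fano manifolds of small dimensions or large Picard numbers}, Osaka J. Math. \textbf{59} (2022), 177--215.

\bibitem[Mac]{Mac} F. J. MacWilliams, \emph{Combinatorial problems of elementary abelian groups}, Ph.D. thesis, Harvard University, 1962.

\bibitem[MS]{MS08} M. Masuda and D. Y. Suh, \emph{Classification problems of toric manifolds via topology}, in Toric topology, Contemp. Math. 460, American Mathematical Society, 2008, 273--286.

\bibitem[McD]{McD} D. McDuff, \emph{The topology of toric symplectic manifolds}, Geom. Topol. \textbf{15} (2011), 145--190.

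\bibitem[Re]{Re} M. Reid, \emph{Decomposition of toric morphisms}, in Arithmetic and geometry, Vol. II, Progr. Math. 36, Birkh\"auser, 1983, 395--418.

\bibitem[SU]{SU} P. Sankaran and V. Uma, \emph{Cohomology of toric bundles}, Comment. Math. Helv. \textbf{78} (2003), 540--554.

\bibitem[St]{St} R. P. Stanley, \emph{Combinatorics and commutative algebra}, second edition, Birkh\"auser, 1996.

\bibitem[VV]{VV} G. Vezzosi and A. Vistoli, \emph{Higher algebraic $K$-theory for actions of diagonalizable groups}, Invent. Math. \textbf{153} (2003), 1--44.

\bibitem[Wi]{Wi} J. A. Wi\'sniewski, \emph{Cohomological invariants of complex manifolds coming from extremal rays}, arXiv:math/9803010.

\end{thebibliography}

\end{document}
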